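\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{}[section]

\newcommand{\spec}[3]{\par\medskip
{\bf Input:} #1\par\medskip
{\bf Output:} #2\par\medskip
{\bf Running time:} #3\par}
\newcommand{\step}[2]{\par\bigskip\noindent\textit{(#1) #2}\par\bigskip\noindent}

\begin{document}

\title{Three-coloring graphs with no induced seven-vertex path: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chudnovsky, Maceli and Zhong showed that $3$-coloring can be solved in time $O(n^{24})$ for $n$-vertex graphs that contain a triangle and have no induced seven-vertex path. We give a short proof of this theorem. The proof does not need the triangle, allows lists, and yields running time $O(n^{20}(n+m))$, where $m$ is the number of edges. The algorithm guesses the colors of at most twenty-three vertices and then solves an instance of $2$-SAT. The only result used without proof is that $2$-SAT can be solved in linear time.
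\end{abstract}

\section{Introduction}

Let us first fix our terminology. Graphs are finite and have no loops or parallel edges, and $n$ and $m$ stand for the numbers of vertices and edges of the graph $G$ under discussion. For $X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$, and $G\setminus X$ means $G[V(G)\setminus X]$. We write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$, and put $N[X]=X\cup N(X)$; braces are omitted when $X$ is a single vertex. The set $X$ is \textit{connected} if it is non-empty and $G[X]$ is connected, \textit{stable} if $G[X]$ has no edges, and \textit{dominating} if $N[X]=V(G)$. Two disjoint sets are \textit{anticomplete} if no edge joins them. A set $D$ \textit{covers} a set $Y$ if each vertex of $Y$ has a neighbor in $D$.

By a \textit{path} in $G$ we always mean an induced path, and we display it as $p_1-\dots-p_r$. The path on $r$ vertices is $P_r$. A graph is \textit{$H$-free} if none of its induced subgraphs is isomorphic to $H$. A \textit{$k$-coloring} assigns to each vertex a color from $\{1,\dots,k\}$ so that the ends of each edge get different colors.

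The $3$-COLORING problem for $H$-free graphs is NP-complete unless every component of $H$ is a path \cite{Holyer,KL}, and so excluded paths have received much attention. Ho\`ang, Kami\'nski, Lozin, Sawada and Shu \cite{P5} solved $k$-COLORING for $P_5$-free graphs in polynomial time for each fixed $k$, and Randerath and Schiermeyer \cite{P6} did the same for $3$-COLORING of $P_6$-free graphs. In contrast, Huang \cite{Huang} proved that $4$-COLORING is NP-complete for $P_7$-free graphs. For every fixed $r$, $3$-COLORING of $P_r$-free graphs can be solved in quasi-polynomial time \cite{PPR}, but $r=7$ is the largest value for which a polynomial algorithm is known (see \cite{Rz}). That case was settled by Chudnovsky, Maceli and Zhong. They treated triangle-free graphs in \cite{CMZ1} (see also \cite{Better}), and the main theorem of \cite{CMZ2} is the following.

\begin{theorem}\label{triangle}
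The task below can be carried out in the stated time.
\spec{A $P_7$-free graph $G$ containing a triangle.}
{A $3$-coloring of $G$, or the answer that there is none.}
{$O(n^{24})$.}
\end{theorem}

We work with lists. A \textit{palette} $L$ of $G$ gives each vertex $v$ a set $L(v)\subseteq\{1,2,3\}$, and a \textit{coloring of $(G,L)$} is a $3$-coloring $c$ of $G$ with $c(v)\in L(v)$ for all $v$. A vertex $v$ is \textit{free} if $|L(v)|=3$. Bonomo, Chudnovsky, Maceli, Schaudt, Stein and Zhong \cite{BCMSSZ} later gave a single algorithm that colors $(G,L)$ for all $P_7$-free graphs $G$, in time $O(n^{21}(n+m))$. Theirs is the simplest proof of \ref{triangle} that we know of.

As in these papers, and following Edwards \cite{Edwards}, our last step is $2$-SAT. We use the linear time algorithm of Aspvall, Plass and Tarjan \cite{APT} in this form:

\begin{theorem}\label{sat}
The task below can be carried out in the stated time.
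\spec{A finite set $V$, a set $L(v)\subseteq\{1,2,3\}$ of size at most two for each $v\in V$, and $q$ conditions, each of the form $c(u)=c(v)$ or $c(u)\neq c(v)$ with $u,v\in V$.}
{A map $c$ on $V$ that meets all the conditions and has $c(v)\in L(v)$ for all $v$, or the answer that there is none.}
{$O(|V|+q)$.}
\end{theorem}

\noindent Indeed, if no $L(v)$ is empty then one Boolean variable encodes $c(v)$, and each condition forbids at most four pairs of truth values, each of which is a clause with two literals.

Our result is:

\begin{theorem}\label{main}
The task below can be carried out in the stated time.
\spec{A $P_7$-free graph $G$ and a palette $L$ of $G$.}
{A coloring of $(G,L)$, or the answer that there is none.}
{$O(n^{20}(n+m))$.}
\end{theorem}

\noindent Making every vertex free, we obtain \ref{triangle} with running time $O(n^{22})$.

The idea is as follows. Like \cite{BCMSSZ}, we begin with a connected set $S$ of at most three vertices such that $N[S]$ is dominating. Once $S$ is colored, all free vertices lie outside $N[S]$. We divide the neighborhood of each such vertex $y$ into two non-empty parts, according to adjacency to $N(C)$ or not: the first part lies in $N(C)$ and the second outside it, for a suitable connected $C\subseteq S$. Now consider an unknown coloring. If no color appears in both parts, then each part is monochromatic, and such vertices $y$ can be handled by $2$-SAT in any graph. If some color does appear in both parts, then we need to look only at that color class. This is a question about two stable sets, and a short argument shows that twenty vertices cover all such $y$. We guess these twenty vertices and their colors.

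The algorithms of \cite{CMZ2} and \cite{BCMSSZ} branch in two stages, first to make the free vertices a stable set and then to eliminate that set, and each stage has its own case analysis of colorings. The argument of \cite{CMZ2} also needs tripods, contractions, and the algorithm for triangle-free graphs. All of this is replaced here by one lemma, \ref{cover}. Apart from finding $S$, that lemma is the only place where $P_7$ is used, and its proof exhibits just two paths.

Several ingredients are not new. The set $S$ comes from a theorem of Camby and Schaudt \cite{CS}, and its use for this problem is due to \cite{BCMSSZ}. The proof of \ref{cover} uses private neighbors in much the same way as the algorithm in \cite{CS} for $2$-coloring hypergraphs with $P_7$-free incidence graphs, where the first of our two paths also occurs. The idea of discarding a vertex whose neighborhood falls into two monochromatic sets is in \cite{CMZ2}, and \ref{split} is a variant of it.

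Section 2 finds the set $S$, and Section 3 proves the covering lemma. Section 4 contains the reduction to $2$-SAT. In Section 5 we find the twenty vertices, and in Section 6 we deduce \ref{main}.

\section{Seeds}

A \textit{seed} of $G$ is a connected set $S$ with $|S|\leq 3$ such that $N[S]$ is dominating. In this section we show that seeds exist. The next statement is due to Camby and Schaudt \cite{CS}; to keep the paper self-contained we include a condensed version of their proof.

\begin{theorem}\label{cds}
Let $r\geq 3$, and let $X$ be a smallest connected dominating set of a connected $P_{r+2}$-free graph $G$. Then $G[X]$ is either $P_r$-free or isomorphic to $P_r$.
\end{theorem}

\begin{proof}
Otherwise $G[X]$ has a path $P=p_1-\dots-p_r$ with $V(P)\neq X$. As $X$ is connected, there is a first index $i$ such that $p_i$ has a neighbor in $X\setminus V(P)$. Choose the smallest connected dominating set $X$ and the path $P$ so that $i$ is as large as possible.

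For $t\in\{1,r\}$, let $X_t$ be the vertex set of the component of $G[X\setminus\{p_t\}]$ that contains $V(P)\setminus\{p_t\}$, and let $W_t=N(p_t)\setminus N[X_t]$. If there is another component, then it contains a vertex of $W_t$. If there is not, then $W_t=V(G)\setminus N[X_t]$, which is non-empty by the minimality of $X$. So $W_t\neq\emptyset$ in both cases.

Every $u\in W_1$ is adjacent to every $v\in W_r$, for otherwise $u-p_1-\dots-p_r-v$ is a $P_{r+2}$. A vertex of $W_1\cap X$ would be in $X_r$, and so would have no neighbor in $W_r$. Hence $W_1\cap X=\emptyset$, and symmetrically $W_r\cap X=\emptyset$. It follows that $X_t=X\setminus\{p_t\}$ and $W_t=V(G)\setminus N[X_t]$ for $t=1,r$.

Fix $u\in W_1$. Then $X'=X_r\cup\{u\}$ is a connected dominating set with $|X'|=|X|$, and it contains the path $P'=u-p_1-\dots-p_{r-1}$. The set $X'\setminus V(P')$ equals $X\setminus V(P)$, and the first $i$ vertices of $P'$ have no neighbor in it. This contradicts the choice of $X$ and $P$.
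\end{proof}

\begin{theorem}\label{seed}
Every connected $P_7$-free graph with no clique of size four has a seed.
\end{theorem}

\begin{proof}
Take $X$ as in \ref{cds} with $r=5$. If $G[X]$ is a $P_5$, let $S$ consist of its three middle vertices. Otherwise $G[X]$ is $P_5$-free, and \ref{cds} with $r=3$ gives a connected dominating set $S$ of $G[X]$ that is either a $P_3$ or a clique. In both cases $|S|\leq 3$ and $X\subseteq N[S]$, so $S$ is a seed.
\end{proof}

\section{A Covering Lemma}

This section contains the key step. Colorings play no part in it.

\begin{theorem}\label{cover}
Let $C,J,Y$ be disjoint sets of vertices in a $P_7$-free graph, where $C$ is connected, $J$ and $Y$ are stable, and $Y$ is anticomplete to $C$. Suppose that each vertex of $Y$ has a neighbor in $J\cap N(C)$ and a neighbor in $J\setminus N(C)$. Then $Y$ is covered by a set of at most two vertices of $J$.
\end{theorem}

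\begin{proof}
Put $X=J\cap N(C)$ and $Z=J\setminus N(C)$, so that $Y\cup Z$ is anticomplete to $C$. Any two distinct vertices $x,x'\in X$ are non-adjacent, and are joined by a path with non-empty interior in $C$. We denote such a path by $x-C-x'$.

Let $\{x_1,\dots,x_k\}$ be a minimal subset of $X$ that covers $Y$. We may assume that $k\geq 3$. By minimality, for each $i$ there is a vertex $y_i\in Y$ whose only neighbor in $\{x_1,\dots,x_k\}$ is $x_i$.

\step{1}{Some $z\in Z$ is adjacent to both $y_1$ and $y_2$.}
Proof: Let $z_1,z_2\in Z$ be neighbors of $y_1,y_2$ respectively. If neither is adjacent to both $y_1$ and $y_2$, then
$$z_1-y_1-x_1-C-x_2-y_2-z_2$$
is a path with at least seven vertices, which is impossible. So \textit{(1)} holds.

\step{2}{If $i\neq 1$ and $z$ is adjacent to $y_i$, then $\{x_1,z\}$ covers $Y\cap N(x_j)$ for every $j\neq i$.}
Proof: Suppose that $y\in Y\cap N(x_j)$ is adjacent to neither $x_1$ nor $z$. Then $j\neq 1$ and $y\notin\{y_1,y_i\}$, and
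$$y-x_j-C-x_1-y_1-z-y_i$$
is a path with at least seven vertices, which is impossible. So \textit{(2)} holds.

\bigskip

By \textit{(2)} with $i=2$, the set $\{x_1,z\}$ covers $Y\cap N(x_j)$ for all $j\neq 2$. In particular $z$ is adjacent to $y_3$. Now \textit{(2)} with $i=3$ shows that $\{x_1,z\}$ also covers $Y\cap N(x_2)$. Thus it covers $Y$, and \ref{cover} follows.
\end{proof}

\section{Split Vertices}

Here we extend the $2$-SAT method so that it tolerates certain free vertices. The graph in this section is arbitrary.

A \textit{division} at a vertex $y$ is a partition $(A_y,B_y)$ of $N(y)$ into two non-empty sets. Given such a division, a map $c$ with values in $\{1,2,3\}$ \textit{splits} $y$ if it is constant on each of $\{y\}$, $A_y$ and $B_y$, and the three values are different. Since there are only three colors, a $3$-coloring splits $y$ if and only if no color appears in both $A_y$ and $B_y$.

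\begin{theorem}\label{split}
The task below can be carried out in the stated time.
\spec{A graph $G$, a palette $L$ of $G$, and a division at each free vertex.}
{A coloring of $(G,L)$ that splits every free vertex, or the answer that there is none.}
{$O(n+m)$.}
\end{theorem}

\begin{proof}
Let $U$ be the set of free vertices. For the vertex set $K$ of a component of $G[U]$, call a map $N[K]\to\{1,2,3\}$ \textit{good} if it splits every vertex of $K$. The colorings we seek are exactly the maps that restrict to a coloring of $(G\setminus U,L)$ and to a good map on each $N[K]$.

If a map splits $y$, then its values at $y$ and at any one neighbor of $y$ determine it on $N[y]$. So if a good map is known on $N[y]$, and $y'\in K$ is adjacent to $y\in K$, then the map is also known on $N[y']$. As $K$ is connected, a good map on $N[K]$ is unique up to permuting the colors. Moreover, a search through $K$ finds a good map $f_K$, or shows that there is none, in time proportional to the sum of the degrees of the vertices of $K$. If some $K$ has no good map, we stop.

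The sets $K$ are disjoint, and each $N(K)$ is disjoint from $U$. Hence a coloring $c$ of $(G\setminus U,L)$ extends to a coloring of the required kind if and only if, for each $K$, it agrees on $N(K)$ with $\pi\circ f_K$ for some permutation $\pi$ of the colors; and then we may color $K$ by $\pi\circ f_K$. To express this, choose one representative vertex in $N(K)$ for each value that $f_K$ takes on $N(K)$. We require that the representatives get different colors, and that each vertex of $N(K)$ gets the same color as the representative of its value. Together with the conditions $c(u)\neq c(v)$ for the edges $uv$ of $G\setminus U$, this makes $O(n+m)$ conditions, all on vertices with lists of size at most two. An application of \ref{sat} completes the proof.
\end{proof}

\section{Twenty Vertices}

We say that $(G,L)$ is \textit{reduced} if there are no distinct vertices $y,s$ such that $y$ is free and $N(y)\subseteq N(s)$. In this section we choose divisions so that every coloring splits all the free vertices outside $N[S]$, except for some that are easy to cover.

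\begin{theorem}\label{twenty}
Let $G$ be a $P_7$-free graph with a seed $S$, let $(G,L)$ be reduced, and let $F$ be the set of free vertices outside $N[S]$. In time $O(n+m)$ one can choose a division at each vertex of $F$ so that the following holds. For every $3$-coloring $c$ of $G$, the set of vertices of $F$ that $c$ does not split is covered by a set of at most twenty vertices.
\end{theorem}

\begin{proof}
Write $S=\{s_1,s_2,s_3\}$, with repetitions if $|S|<3$. Let $F_0$ be the set of vertices in $F$ with a neighbor outside $N[S]$. Then $F\setminus F_0$ is stable. If $y\in F\setminus F_0$, then $N(y)\subseteq N(S)$; and since $N(y)\not\subseteq N(s_3)$, it follows that $y$ has a neighbor in $N(s_1)$ or in $N(s_2)$. So we may partition $F\setminus F_0$ into sets $F_1,F_2$ such that $N(s_t)$ covers $F_t$ for $t=1,2$.

Let $C_0=S$, $C_1=\{s_1\}$ and $C_2=\{s_2\}$. For $t\in\{0,1,2\}$ and $y\in F_t$, define
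$$A_y=N(y)\cap N(C_t),\qquad B_y=N(y)\setminus N(C_t).$$
Both sets are non-empty. For $t=0$, this is because $N[S]$ is dominating and $y$ has a neighbor outside $N[S]$. For $t=1,2$, it is because $N(s_t)$ covers $F_t$ and $(G,L)$ is reduced. These are our divisions, and they can be computed in time $O(n+m)$.

Now let $c$ be a $3$-coloring of $G$. For each color $j$, let $Y_{t,j}$ be the set of $y\in F_t$ such that $j$ appears in both $A_y$ and $B_y$. Every vertex of $F$ that $c$ does not split is in one of these sets. No vertex of $Y_{t,j}$ has color $j$, and so, by \ref{cover} with $C=C_t$ and $J=c^{-1}(j)\setminus C_t$, every stable subset of $Y_{t,j}$ is covered by at most two vertices.

Each of the three sets $Y_{0,j}$ uses at most two colors, and so is the union of two stable sets. For $t=1,2$, the set $Y_{t,j}$ is itself stable, and it is empty when $j=c(s_t)$. Thus the vertices of $F$ that $c$ does not split lie in $3\cdot 2+2\cdot 2=10$ stable sets, each covered by at most two vertices. This establishes \ref{twenty}.
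\end{proof}

\section{Main Result}

We can now prove \ref{main}, and with it \ref{triangle}. For convenience we repeat the statement.

\begin{theorem}\label{mainagain}
The task below can be carried out in the stated time.
\spec{A $P_7$-free graph $G$ and a palette $L$ of $G$.}
{A coloring of $(G,L)$, or the answer that there is none.}
{$O(n^{20}(n+m))$.}
\end{theorem}

\begin{proof}
If $y$ is free and $N(y)\subseteq N(s)$ for some $s\neq y$, we delete $y$; any coloring of what remains extends to $y$ by giving it the color of $s$. After time $O(n^4)$ we may therefore assume that $(G,L)$ is reduced. Treating the components separately, we may also assume that $G$ is connected. We look for a seed $S$ by trying all sets of at most three vertices. If there is none, then $G$ has a clique of size four by \ref{seed}, and we report that there is no coloring. Otherwise, let $F$ and the divisions be as in \ref{twenty}.

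For each set $D\subseteq V(G)$ with $|D|\leq 20$, and each coloring $d$ of $(G[S\cup D],L)$, define a palette $L_d$ by
$$L_d(v)=\begin{cases}
\{d(v)\} & \text{if } v\in S\cup D,\\
L(v)\setminus\{d(u): u\in N(v)\cap(S\cup D)\} & \text{otherwise.}
\end{cases}$$
Every free vertex of $(G,L_d)$ belongs to $F$, and so has a division. We run \ref{split} on $(G,L_d)$. If some run returns a coloring, we output it; it is a coloring of $(G,L)$, since $L_d(v)\subseteq L(v)$ for all $v$. If no run does, we report that there is no coloring. There are $O(n^{20})$ sets $D$, each with at most $3^{23}$ colorings $d$, so the total time is $O(n^{20}(n+m))$.

It remains to show that some run succeeds whenever $(G,L)$ has a coloring $c$. Let $D$ be the set given by \ref{twenty} for $c$, and let $d$ be the restriction of $c$ to $S\cup D$. Then $c$ is a coloring of $(G,L_d)$. A free vertex of $(G,L_d)$ belongs to $F$ and has no neighbor in $D$, and so $c$ splits it. Hence the run on $(G,L_d)$ returns a coloring, and the proof is complete.
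\end{proof}

\end{document}
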